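\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[height=8.2in,width=6in,letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\vx}{\bm{x}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}

\title{A squaring argument for normalized Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Sra's theorem, conjectured by Cuttler, Greene, and Skandera, that normalized Schur functions increase with the dominance order. Comparing leading monomials gives the inequality up to a constant factor. By Schur's lemma, any constant that works can be replaced by its square root, so the best constant is $1$.
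\end{abstract}

We show that the majorization inequality for normalized Schur functions follows from a crude version of itself.

Fix $n\ge1$, and let $\vx=(x_1,\ldots,x_n)$. All partitions have at most $n$ parts and are padded with zeros to length $n$. The \emph{Schur function} of a partition $\nu$ is \cite[I.(3.1), I.(5.12)]{mac}
\begin{equation}
  \label{eq:schur}
  s_\nu(\vx)=\frac{\det[x_i^{\nu_j+n-j}]}{\det[x_i^{n-j}]}=\sum_T \vx^{\alpha(T)}.
\end{equation}
Here $T$ runs over the semistandard tableaux of shape $\nu$ with entries in $\{1,\ldots,n\}$, the exponent $\alpha_i(T)$ counts the entries equal to $i$, and $\vx^\alpha:=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$. The \emph{normalized Schur function} is
\begin{equation*}
  S_\nu(\vx):=s_\nu(\vx)/d_\nu,\qquad\text{where}\quad d_\nu:=s_\nu(1,\ldots,1).
\end{equation*}
We write $\lambda\prec\mu$, and say that $\mu$ \emph{majorizes} $\lambda$, when
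\begin{equation}
  \label{eq:maj}
  \lambda_1+\cdots+\lambda_k\le\mu_1+\cdots+\mu_k\quad\text{for } 1\le k\le n,\quad\text{with equality for } k=n.
\end{equation}

\begin{conj}[Cuttler, Greene, and Skandera \cite{cgs}]
  \label{conj:cgs}
  Two partitions satisfy $S_\lambda(\vx)\le S_\mu(\vx)$ for all $\vx\ge0$ exactly when $\lambda\prec\mu$.
\end{conj}

\noindent That the inequality forces $\lambda\prec\mu$ was already shown in \cite{cgs}. The other implication, which is our subject, is due to Sra.

\begin{theorem}[Sra \cite{sra}]
  \label{thm:main}
  If $\lambda\prec\mu$ are partitions, then $S_\lambda(\vx)\le S_\mu(\vx)$ for every $\vx\in[0,\infty)^n$.
\end{theorem}

Ait-Haddou and Mazure \cite{ahm} derived this theorem from the theory of blossoms in Chebyshev spaces. The other proofs we know have three steps. They find a formula in which the partition becomes a real variable, check symmetry and convexity in that variable, and apply the theorem that symmetric convex functions respect majorization. For the first step, Sra uses the Harish-Chandra--Itzykson--Zuber (HCIZ) formula with Weyl's dimension formula, and McSwiggen and Novak \cite{mn} use Harish-Chandra's integrals for spherical functions. McSwiggen and Sahi work with Macdonald polynomials on a $q$-lattice and then let $q\to1$. They use either an interlacing formula \cite{ms1} or the duality between index and argument \cite{ms2}, which is elementary in the Schur case.

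The proof below needs none of the three steps and no lattice approximation. The two partitions stay fixed, the value of $d_\nu$ is never computed, and majorization is used once, to compare two monomials. What we need instead is the textbook fact that $s_\nu$ is an irreducible character. Like Sra we average over the unitary group, but in place of the HCIZ evaluation we use only the invariance of Haar measure.

\section{Majorization inequality by squaring}
\label{sec:proof}
The plan is to show that $S_\lambda/S_\mu$ is bounded, and that its square obeys the same bound.

For an $n\times n$ matrix $A$, let $s_\nu(A)$ and $S_\nu(A)$ denote the values of these functions at the eigenvalues of $A$. Recall that $GL_n(\C)$ has an irreducible polynomial representation $\rho$ with $\tr\rho(A)=s_\nu(A)$ \cite[Theorem~6.3]{fh}. Its dimension is $\tr\rho(I)=d_\nu$. It remains irreducible on the unitary group $U(n)$, because a polynomial in the matrix entries that vanishes on $U(n)$ is zero. We start with the classical functional equation of a character, in which $dU$ denotes Haar measure of total mass $1$.

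\begin{prop}
  \label{prop:product}
  For every partition $\nu$ and all $A,B\in GL_n(\C)$,
  \begin{equation}
    \label{eq:product}
    S_\nu(A)\,S_\nu(B)=\int_{U(n)}S_\nu(UAU^*B)\,dU.
  \end{equation}
\end{prop}
\begin{proof}
  By invariance of $dU$, the operator $M=\int\rho(UAU^*)\,dU$ commutes with $\rho(V)$ for every unitary $V$. By Schur's lemma it is a scalar. Its trace is $s_\nu(A)$, so $M=S_\nu(A)I$. Multiply this equation by $\rho(B)$, take traces, and divide by $d_\nu$.
\end{proof}

Next we compare a Schur function with its leading monomial.

\begin{prop}
  \label{prop:crude}
  If $\lambda\prec\mu$ and $x_1\ge\cdots\ge x_n>0$, then
  \begin{equation}
    \label{eq:crude}
    S_\lambda(\vx)\le\vx^\lambda\le\vx^\mu\le d_\mu S_\mu(\vx).
  \end{equation}
\end{prop}
\begin{proof}
  The identity
  \begin{equation}
    \label{eq:abel}
    \vx^\alpha=x_n^{\alpha_1+\cdots+\alpha_n}\prod_{k=1}^{n-1}(x_k/x_{k+1})^{\alpha_1+\cdots+\alpha_k}
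  \end{equation}
  shows that, in a fixed degree, $\vx^\alpha$ is nondecreasing in the partial sums of $\alpha$. This gives the middle inequality. In a semistandard tableau $T$ of shape $\lambda$, all entries $\le k$ lie in the first $k$ rows, so \eqref{eq:abel} also gives $\vx^{\alpha(T)}\le\vx^\lambda$. Averaging over $T$ yields the first inequality. The last holds because $\vx^\mu$ is a term of $s_\mu(\vx)$: fill row $i$ with the entry $i$.
\end{proof}

It remains to remove the factor $d_\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Both $S_\lambda$ and $S_\mu$ are symmetric and positive on $(0,\infty)^n$, so by \eqref{eq:crude} the number
  \begin{equation*}
    C:=\sup_{\vx\in(0,\infty)^n}\frac{S_\lambda(\vx)}{S_\mu(\vx)}
  \end{equation*}
  is positive and finite. Let $\vx\in(0,\infty)^n$ and $X=\Diag(\vx)$. For each unitary $U$, the matrix $UXU^*X$ has positive eigenvalues, since it is similar to the positive definite matrix $X^{1/2}UXU^*X^{1/2}$. Hence \eqref{eq:product} gives
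  \begin{equation*}
    S_\lambda(\vx)^2=\int_{U(n)}S_\lambda(UXU^*X)\,dU
    \;\le\; C\int_{U(n)}S_\mu(UXU^*X)\,dU=C\,S_\mu(\vx)^2.
  \end{equation*}
  Dividing by $S_\mu(\vx)^2$ and taking the supremum over $\vx$, we get $C^2\le C$, so $C\le1$. Thus $S_\lambda\le S_\mu$ on $(0,\infty)^n$, and by continuity on $[0,\infty)^n$.
\end{proof}

Together with the implication proved in \cite{cgs}, this recovers the full equivalence.

\begin{corr}
  Both directions of Conjecture~\ref{conj:cgs} hold.
\end{corr}

\begin{remark}
  Khare and Tao \cite{kt} showed that $S_\lambda\le S_\mu$ still holds on $[1,\infty)^n$ if equality for $k=n$ is not required in \eqref{eq:maj}. The same proof gives this, with the supremum taken over $[1,\infty)^n$. Indeed, \eqref{eq:abel} still yields $\vx^\lambda\le\vx^\mu$ when $x_n\ge1$. Moreover, the eigenvalues of $UXU^*X$ stay in $[1,\infty)$, because $X^{1/2}UXU^*X^{1/2}\ge X\ge I$ in the positive semidefinite order.
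\end{remark}

\subsection*{Acknowledgments}
The ingredients of this proof are all known. Proposition~\ref{prop:product} is the product formula for spherical functions in the case of characters; see \cite[Chapter~IV]{helgason}. The leading-monomial bounds in \eqref{eq:crude} are a main tool of Khare and Tao \cite{kt}. The squaring step is a form of the tensor power trick. It adapts to a ratio the standard proof that a bounded spherical function is bounded by $1$, and dividing by a positive character is a familiar device in the theory of hypergroups \cite{voit}. McSwiggen and Novak \cite{mn} noted a parallel between majorization inequalities and the Helgason--Johnson classification of bounded spherical functions. Our contribution is the observation that these ingredients suffice for Theorem~\ref{thm:main}, which we have not seen elsewhere.

\end{document}
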